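\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MF}{\mathcal{M}}
\newcommand{\SF}{\mathcal{S}}
\newcommand{\QM}{\widetilde{\mathcal{M}}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
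\DeclareMathOperator{\tr}{tr}

\title[MacMahon's functions, cusp forms and the primes]{MacMahon's Partition Functions,\\ Cusp Forms and the Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Craig, van Ittersum and Ono that the prime-detecting $\Q[n]$-linear combinations of MacMahon's partition functions $M_a(n)$ are generated by five explicit expressions. More generally, we determine all polynomial equations in $n$ and the $M_a(n)$ which hold on a set of primes of positive upper density. The main step is to show that MacMahon's series contribute a new cusp form in every weight in which cusp forms exist. For this we compare a limit as $q\to1$, which is a multiple zeta value, with a first Fourier coefficient. We also obtain the corresponding classification for partitions into odd parts, and a finiteness theorem for higher powers of the multiplicities.
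\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to determine all equations in MacMahon's partition functions that are satisfied by the prime numbers. These functions (see~\eqref{eq:defM}) extend the divisor sum from rectangles to Young diagrams with a given number of corners. Their generating series are at once quasimodular forms \cite{AR} and $q$-analogues of multiple zeta values. Craig, van Ittersum and Ono \cite{CIO} discovered five linear equations in these functions whose solutions $n\geq2$ are exactly the primes, and conjectured that all others follow from them. We will prove this conjecture. We will also show that, apart from the obvious equation $\sigma_1(n)=n+1$, nothing is gained by allowing equations of higher degree, or by asking that they hold only for a positive proportion of the primes.

For $a\geq1$, MacMahon \cite{M} defined
\begin{equation}\label{eq:defM}
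M_a(n):=\sum_{\substack{0<s_1<\dots<s_a,\ m_1,\dots,m_a\geq1\\ m_1s_1+\dots+m_as_a=n}} m_1\cdots m_a\,.
\end{equation}
In particular $M_1=\sigma_1$, where $\sigma_k(n)=\sum_{d\mid n}d^k$. An expression is called \emph{prime-detecting} if for $n\geq2$ it is non-negative and vanishes precisely when $n$ is prime. The first two of the five prime-detecting expressions in \cite[Table~1]{CIO} are
\begin{equation}\label{eq:firsttwo}
\begin{gathered}
(n^2-3n+2)M_1(n)-8M_2(n),\\
(3n^3-13n^2+18n-8)M_1(n)+(12n^2-120n+212)M_2(n)-960M_3(n).
\end{gathered}
\end{equation}
The other three end in non-zero constant multiples of $M_4(n)$, $M_5(n)$ and $M_7(n)$.

\begin{conjecture}[Craig--van Ittersum--Ono \cite{CIO}]\label{conj}
Every prime-detecting expression $p_1(n)M_1(n)+\dots+p_a(n)M_a(n)$, with $a\geq1$ and $p_1,\dots,p_a\in\Q[n]$, is a $\Q[n]$-linear combination of these five.
\end{conjecture}

A second conjecture in \cite{CIO} states that a prime-detecting quasimodular form is a combination of Eisenstein series and their derivatives. It was proved by Kane, Krishnamoorthy and Lau \cite{KKL}, and again by van Ittersum, Mauth, Ono and Singh \cite{IMOS}; see \cite{KKL2,KL} for higher level. Hence the cusp forms hidden in the $M_a$ have to cancel in every prime-detecting expression. This does not settle Conjecture~\ref{conj}, because such cancellation does occur: both $M_6$ and $M_7$ involve Ramanujan's function $\tau$, and the fifth expression eliminates it. Moreover, once the product $m_1\cdots m_a$ is replaced by arbitrary monomials, there are infinitely many independent prime-detecting expressions \cite{CIO} (see also \cite{C,G}). What has to be shown is that for MacMahon's own functions the cancellation never happens again.

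\subsection*{Relations on the primes}
We treat the expressions as formal objects.

\begin{definition}\label{def:rel}
For $\Phi\in\Q[x,X_1,X_2,\dots]$ write $\Phi(n)=\Phi(n,M_1(n),M_2(n),\dots)$. Given a set of primes $\PP$, we call $\Phi$ a \emph{relation on $\PP$} if $\Phi(p)=0$ for all $p\in\PP$. We call $\Phi$ \emph{linear} if it lies in $\bigoplus_{a\geq1}\Q[x]X_a$.
\end{definition}

Denote the five expressions of \cite{CIO} by $\Psi_2,\Psi_3,\Psi_4,\Psi_5,\Psi_7$. All we use about them is that they vanish at the primes and that
\begin{equation}\label{eq:shape}
\Psi_a\in\Q^\times X_a+\sum_{b<a}\Q[x]X_b\,.
\end{equation}
Closed formulas for five expressions with these properties are given in Remark~\ref{rem:explicit}. Densities are always natural densities within the set of all primes.

\begin{theorem}\label{thm:main}
Let $\PP$ be a set of primes of positive upper density.
\begin{enumerate}[{\upshape(i)},leftmargin=*]\itemsep3pt
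\item The linear relations on $\PP$ form a free $\Q[x]$-module with basis $\Psi_2$, $\Psi_3$, $\Psi_4$, $\Psi_5$, $\Psi_7$. In particular, Conjecture~\ref{conj} is true.
\item The ideal of all relations on $\PP$ is generated by these five and $X_1-x-1$. The functions
\[ p,\quad M_6(p),\quad M_8(p),\quad M_9(p),\quad M_{10}(p),\quad\dots \]
are algebraically independent on $\PP$.
\end{enumerate}
\end{theorem}

For the proof we replace the $M_a$, by a unitriangular change of basis over $\Q[n]$, with the Fourier coefficients of series $F_a$ which for $a\geq2$ are modular forms of weight $2a$. The Eisenstein part of $F_a$ is determined by the limit
\[ \lim_{q\to1}(1-q)^{2a}F_a=\zeta(\underbrace{2,\dots,2}_{a})=\frac{\pi^{2a}}{(2a+1)!}\,, \]
and so it has the Bernoulli number $B_{2a}$ in its denominator. The first Fourier coefficient of $F_a$ has no such denominator. This forces the cuspidal part of $F_a$ to be non-zero whenever there are cusp forms of weight $2a$ (Theorem~\ref{thm:cusp}). Thus the five expressions correspond to the five weights $4,6,8,10,14$ without cusp forms.

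\subsection*{Other families}
MacMahon also introduced the functions $M^{(2)}_a(n)$ obtained by restricting \eqref{eq:defM} to odd $s_1,\dots,s_a$. Kang, Matsusaka and Shin \cite{KMS} showed that
\begin{equation}\label{eq:KMS}
\begin{gathered}
(n^2-4n+3)M^{(2)}_1(n)-24M^{(2)}_2(n),\\
(n^4-n^3-14n^2+29n-15)M^{(2)}_1(n)-120(3n-8)M^{(2)}_2(n)-5760M^{(2)}_3(n)
\end{gathered}
\end{equation}
vanish for $n\geq2$ exactly at the odd primes. This list is complete as well.

\begin{theorem}\label{thm:odd}
Let $\PP$ be a set of odd primes of positive upper density, and replace $M_a$ by $M_a^{(2)}$ in Definition~\ref{def:rel}. Then the two expressions \eqref{eq:KMS} form a basis of the $\Q[x]$-module of linear relations on $\PP$. Together with $X_1-x-1$ they generate the ideal of all relations on $\PP$.
\end{theorem}

Finally, let $M_a^{[v]}(n)$ be defined by \eqref{eq:defM} with $(m_1\cdots m_a)^v$ in place of $m_1\cdots m_a$.

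\begin{theorem}\label{thm:powers}
For every odd $v\geq3$ there is a constant $a_0(v)$ such that no $M_a^{[v]}$ with $a>a_0(v)$ occurs in a linear relation among $M_1^{[v]},M_2^{[v]},\dots$ on a set of primes of positive upper density. In particular, the module of linear relations on such a set is finitely generated.
\end{theorem}

In Section~\ref{sec:qmf} we collect what we need about quasimodular forms. The forms $F_a$ are constructed in Section~\ref{sec:macmahon}, and their cuspidal parts are studied in Section~\ref{sec:cusp}. The three theorems are proved in Section~\ref{sec:primes}.

\section{Quasimodular forms}\label{sec:qmf}

We treat $M_a^{(1)}:=M_a$ and $M_a^{(2)}$ at the same time. So fix $N\in\{1,2\}$ and put
\[ \nu:=2-N. \]
The level $N$ is mostly omitted from the notation. We write $f[n]$ for the coefficient of $q^n$ in a power series $f$.

\subsection{Derivations and the modular projection}
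Let $\MF_k\supset\SF_k$ be the spaces of modular forms and cusp forms of weight $k$ on $\Gamma_0(N)$ with rational coefficients. With $E_2=1-24\sum_{n\geq1}\sigma_1(n)q^n$, the algebra of quasimodular forms is the polynomial ring $\QM=\bigl(\bigoplus_k\MF_k\bigr)[E_2]$, graded by weight. For even $k\geq2$ we put
\[ G_k^{(1)}:=-\frac{B_k}{2k}+\sum_{n\geq1}\sigma_{k-1}(n)q^n,\qquad G_k^{(2)}(q):=G_k^{(1)}(q)-G_k^{(1)}(q^2), \]
and $G_k:=G_k^{(N)}$. Up to its constant term, $G_k$ is the sum of $m^{k-1}q^{ms}$ over all $m,s\geq1$ with $(s,N)=1$. Hence
\begin{equation}\label{eq:Gcoeff}
G_k[1]=1,\qquad G_k[p]=p^{k-1}+1\quad\text{for primes }p\nmid N.
\end{equation}
For $k\geq4$, the space $\MF_k$ is spanned by $\SF_k$ together with $G_k^{(1)}$ and $G_k$.

The algebra $\QM$ carries the derivation $D=q\frac{d}{dq}$ of weight $2$ and the derivation $\delta=12\frac{\partial}{\partial E_2}$ of weight $-2$, whose kernel consists of the modular forms. The commutator $\delta D-D\delta$ is multiplication by the weight \cite[Section~5.3]{Z}. By induction, for $f$ of weight $k$ one gets
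\begin{equation}\label{eq:comm}
\delta D^jf=D^j\delta f+j(k+j-1)D^{j-1}f.
\end{equation}
The following construction is classical (cf.\ \cite[Section~3]{EZ}).

\begin{lemma}\label{lem:proj}
Let $f\in\QM$ be of weight $2a\geq4$. Then
\[ \sum_{j=0}^{a-1}(-1)^j\frac{(2a-2-j)!}{j!\,(2a-2)!}\,D^j\delta^jf\ \in\ \MF_{2a}\,. \]
\end{lemma}

\begin{proof}
Call the coefficients $\gamma_j$. They satisfy $j(2a-1-j)\gamma_j=-\gamma_{j-1}$, and by \eqref{eq:comm}
\[ \delta D^j\delta^jf=D^j\delta^{j+1}f+j(2a-1-j)D^{j-1}\delta^jf. \]
Hence the image of the sum under $\delta$ telescopes to $\gamma_{a-1}D^{a-1}\delta^af$. This vanishes, since $\delta^af$ is a constant and $a\geq2$.
\end{proof}

\subsection{Weight limits}
For $f\in\QM$ of (mixed) weight $\leq k$ we use the \emph{weight limit}
\[ Z_k(f):=\lim_{q\to1^-}(1-q)^kf \]
as in \cite{BI}; see \cite[Section~9]{CMZ} for the full asymptotic expansion. We write
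\[ \beta_k:=\begin{cases}|B_k|&N=1,\\(2^k-1)|B_k|&N=2.\end{cases} \]

\begin{lemma}\label{lem:limit}
Let $k\geq2$ be even. The limit $Z_k(f)$ exists. It vanishes if $f$ is of weight $<k$, if $f$ is the derivative of a quasimodular form of weight $k-2$, and if $f\in\SF_k$. Moreover,
\[ Z_k(G_k)=\frac{\beta_k}{2k}\Bigl(\frac{2\pi}{N}\Bigr)^k. \]
\end{lemma}

\begin{proof}
Put $q=e^{-h}$, so that $1-q\sim h$ and $D=-\frac{d}{dh}$. By its expansion at the cusp $0$, a modular form of weight $w$ equals $h^{-w}$ times a convergent power series in $e^{-2\pi^2/h}$. For a cusp form this series has no constant term. Similarly,
\[ E_2(e^{-h})=-4\pi^2h^{-2}E_2(e^{-4\pi^2/h})+12h^{-1}. \]
So a quasimodular form of weight $w$ is a polynomial of degree $\leq w$ in $h^{-1}$, up to an error which, together with its derivative, is exponentially small. The first assertions follow, because $D$ raises the degree in $h^{-1}$ only by one.

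The function $u^k\sum_{m\geq1}m^{k-1}e^{-mu}$ is bounded for $u>0$ and tends to $(k-1)!$ as $u\to0$. Taking $u=sh$ and using dominated convergence, we get $Z_k(G_k)=(k-1)!\sum_{(s,N)=1}s^{-k}$. Now apply Euler's formula for $\zeta(k)$.
\end{proof}

\section{MacMahon's series}\label{sec:macmahon}

\subsection{Theta quotients}
Put $U_0=1$ and, for $a\geq1$,
\[ U_a:=\sum_{n\geq1}M_a^{(N)}(n)\,q^n=\sum_{\substack{0<s_1<\dots<s_a\\(s_i,N)=1}}\ \prod_{i=1}^a\frac{q^{s_i}}{(1-q^{s_i})^2}\,. \]
The relation between these series and theta functions goes back to MacMahon \cite{M} and Andrews--Rose \cite{AR}; see also \cite{AOS,B}. We recall it in the form we need. In terms of Dedekind's eta function, let
\[ \vartheta:=\begin{cases}\eta(\tau)^3=\sum_{m\geq0}(-1)^m(2m+1)\,q^{(2m+1)^2/8}&N=1,\\[3pt] \eta(\tau)^2/\eta(2\tau)=\sum_{m\in\Z}(-1)^mq^{m^2}&N=2,\end{cases} \]
and for $a\geq0$ define
\[ V_a:=\frac{(-2/N)^a}{(2a+\nu)!}\,\frac{D^a\vartheta}{\vartheta}\,. \]

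\begin{proposition}\label{prop:theta}\mbox{}
\begin{enumerate}[{\upshape(i)},leftmargin=*]\itemsep3pt
\item The series $V_a$ is quasimodular of weight $2a$. We have $V_1=G_2$, and $\delta V_a=-\frac{1}{2N}V_{a-1}$ for $a\geq1$.
\item We have
\[ \sum_{a\geq0}U_a\,\bigl(2\sin\tfrac z2\bigr)^{2a+\nu}=\sum_{a\geq0}V_a\,z^{2a+\nu}. \]
In particular, $U_a-V_a$ lies in the $\Q$-span of $U_0,\dots,U_{a-1}$, which is also the $\Q$-span of $V_0,\dots,V_{a-1}$.
\item For $a\geq1$ the number $t_a:=4^a(2a+\nu)!\,V_a[1]$ is an integer, namely
\[ t_a=\begin{cases}(-1)^a(3-3^{2a+1})&N=1,\\-2(-4)^a&N=2.\end{cases} \]
If $N=2$, then moreover $V_a[0]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $R_a=D^a\vartheta/\vartheta$. As $D\eta/\eta=E_2/24$, we have $R_1=\frac18E_2$ for $N=1$ and $R_1=\frac1{12}(E_2(q)-E_2(q^2))$ for $N=2$. This gives $V_1=G_2$. Since $E_2(q)-2E_2(q^2)$ is modular on $\Gamma_0(2)$, in both cases $R_1$ is quasimodular with $\delta R_1=\kappa:=\nu+\frac12$. From $R_{a+1}=(D+R_1)R_a$ we see that $R_a$ is quasimodular of weight $2a$, and that
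\[ \delta R_{a+1}=(D+R_1)\,\delta R_a+(2a+\kappa)R_a\,. \]
By induction,
\[ \delta R_a=a(a+\kappa-1)R_{a-1}=\tfrac14(2a+\nu)(2a+\nu-1)R_{a-1}\,, \]
which is the claim.

(ii) Since $(1-q^se^{iz})(1-q^se^{-iz})=(1-q^s)^2+q^s(2\sin\frac z2)^2$, the left-hand side is
\[ \bigl(2\sin\tfrac z2\bigr)^\nu\prod_{(s,N)=1}\frac{(1-q^se^{iz})(1-q^se^{-iz})}{(1-q^s)^2}\,. \]
By the Jacobi triple product identity this equals
\[ \frac2\vartheta\sum_{m\geq0}(-1)^m\sin\bigl((m+\tfrac12)z\bigr)\,q^{(2m+1)^2/8}\qquad\text{or}\qquad\frac1\vartheta\sum_{m\in\Z}(-1)^m\cos(mz)\,q^{m^2}, \]
for $N=1$ and $N=2$ respectively. Expanding in $z$ gives the right-hand side.

(iii) Modulo $q^2$ we have $R_a\equiv8^{-a}(1-3\cdot9^aq)/(1-3q)$ for $N=1$, and $R_a\equiv-2q$ for $N=2$.
\end{proof}

\subsection{A modular basis}
We now apply Lemma~\ref{lem:proj} to the forms $V_a$.

\begin{definition}
For $a\geq1$ let
\begin{equation}\label{eq:defF}
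F_a:=\sum_{j=0}^{a-1}\frac{(2a-2-j)!}{j!\,(2a-2)!}\,\Bigl(\frac{D}{2N}\Bigr)^jV_{a-j}\,.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:basis}
We have $F_1=G_2$, and $F_a\in\MF_{2a}$ for $a\geq2$. There are polynomials $c_{a,b}\in\Q[x]$ such that for all $a,n\geq1$
\[ F_a[n]=M_a^{(N)}(n)+\sum_{b=1}^{a-1}c_{a,b}(n)\,M_b^{(N)}(n). \]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:theta}(i), the sum \eqref{eq:defF} is the one in Lemma~\ref{lem:proj} for $f=V_a$. The second statement follows from Proposition~\ref{prop:theta}(ii), as $U_0[n]=0$ and $D$ multiplies the $n$th coefficient by $n$.
\end{proof}

\begin{example}\label{ex:F}
For $N=1$ one finds
\begin{align*}
F_2[n]&=M_2(n)+\tfrac{2n-1}{8}M_1(n),\\
F_3[n]&=M_3(n)+\tfrac{3n-5}{24}M_2(n)+\tfrac{20n^2-30n+13}{1920}M_1(n),\\
F_7[n]&=M_7(n)+\tfrac{n-13}{24}M_6(n)+\cdots.
\end{align*}
\end{example}

\section{From multiple zeta values to cusp forms}\label{sec:cusp}

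\subsection{The Eisenstein part}
We first split $F_a$ into an Eisenstein series and a cusp form.

\begin{proposition}\label{prop:eis}
For $a\geq2$ we have $F_a=e_aG_{2a}+g_a$, where $g_a\in\SF_{2a}$ and
\[ e_a=\frac{4a}{4^a\,(2a+\nu)!\;\beta_{2a}}\,. \]
\end{proposition}

\begin{proof}
Such a decomposition exists for some $e_a\in\Q$. This is clear for $N=1$. For $N=2$ it holds because $F_a$ has no constant term, by Proposition~\ref{prop:theta}(iii).

The difference $F_a-V_a$ is a derivative and $V_a-U_a$ is of weight $<2a$. Hence Lemma~\ref{lem:limit} gives $e_aZ_{2a}(G_{2a})=Z_{2a}(U_a)$. By the inequality of arithmetic and geometric means, for $0<q<1$ we have
\[ \frac{(1-q)^2q^s}{(1-q^s)^2}=\frac{q^s}{(1+q+\dots+q^{s-1})^2}\leq\frac1{s^2}\,. \]
So we may take the limit termwise, and
\[ Z_{2a}(U_a)=\sum_{\substack{0<s_1<\dots<s_a\\(s_i,N)=1}}\frac1{s_1^2\cdots s_a^2}=\frac{(\pi/N)^{2a}}{(2a+\nu)!} \]
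by the product expansions of $\frac{\sinh\pi z}{\pi z}$ and $\cosh\frac{\pi z}2$. Dividing by $Z_{2a}(G_{2a})$ gives the value of $e_a$.
\end{proof}

\subsection{The first Fourier coefficient}
Next we bound the denominator of $F_a[1]$. Write $\ff{y}{u}=y(y-1)\cdots(y-u+1)$ for the falling factorial.

\begin{lemma}\label{lem:int}
Let $r\geq1$ and $L,j\geq0$ be integers with $2j\leq L$ and $r+j\leq L$. Then
\[ \ff{L}{2r-1}\,\frac{(L-r-j)!}{j!\,(L-2j)!}\ \in\ \Z. \]
\end{lemma}

\begin{proof}
By Vandermonde's identity,
\[ \ff{L}{2r-1}=\sum_{u=0}^{2r-1}\binom{2r-1}{u}\,\ff{(2j)}{u}\;\ff{(L-2j)}{2r-1-u}. \]
Fix $u$, and put $i=\lceil u/2\rceil$ and $i'=2r-1-u$, so that $i+i'\geq r$. Collecting the even factors shows that $\ff{(2j)}{u}$ is an integer multiple of $\ff{j}{i}$. Hence the contribution of the $u$th term is either zero or an integer multiple of
\[ \frac{(L-r-j)!}{(j-i)!\,(L-2j-i')!}\,. \]
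This is an integer, because $(j-i)+(L-2j-i')\leq L-r-j$.
\end{proof}

\begin{proposition}\label{prop:first}
Let $a\geq2$. Put $d_a=(2a-2)(2a-3)$ if $N=1$, and $d_a=2a-2$ if $N=2$. Then
\[ d_a\,4^a\,(2a+\nu)!\;F_a[1]\ \in\ \Z. \]
\end{proposition}

\begin{proof}
Let $L=2a+\nu$ and $r=\nu+2$, so that $L-r=2a-2$. Taking the coefficient of $q$ in \eqref{eq:defF} gives
\begin{equation}\label{eq:first}
4^aL!\;F_a[1]=\sum_{j=0}^{a-1}\ff{L}{r}\,\frac{(L-r-j)!}{j!\,(L-2j)!}\,\Bigl(\frac2N\Bigr)^jt_{a-j}\,,
\end{equation}
with the integers $t_b$ of Proposition~\ref{prop:theta}(iii). Since $d_a\,\ff{L}{r}=\ff{L}{2r-1}$, the statement follows from Lemma~\ref{lem:int}.
\end{proof}

The space $\SF_{2a}$, for $a\geq2$, is zero exactly if $a$ lies in
\[ A:=\begin{cases}\{2,3,4,5,7\}&N=1,\\\{2,3\}&N=2.\end{cases} \]
Let $A'$ be the set of all other integers $a\geq2$. Comparing the last two propositions gives the main result of this section.

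\begin{theorem}\label{thm:cusp}
We have $g_a=0$ for $a\in A$, and $g_a[1]\neq0$ for all $a\in A'$.
\end{theorem}

\begin{proof}
The first statement is clear. Suppose that $g_a[1]=0$ for some $a\in A'$, and put $k=2a$. Then $F_a[1]=e_a$ by \eqref{eq:Gcoeff}. By Propositions~\ref{prop:eis} and~\ref{prop:first},
\begin{equation}\label{eq:integer}
\frac{2k\,d_a}{\beta_k}\quad\text{is a positive integer.}
\end{equation}
We use the bound $|B_k|>b_k:=2\,k!/(2\pi)^k$, which follows from $\zeta(k)>1$. Note that $b_{k+2}/b_k=(k+1)(k+2)/4\pi^2$.

Let $N=1$, so that $2k\,d_a=2k(k-2)(k-3)$. For $k=12,16,18,20,22$, the numerator of $B_k$ is divisible by the prime
\[ 691,\quad3617,\quad43867,\quad283,\quad131, \]
respectively. This prime exceeds $k$, contradicting \eqref{eq:integer}. Next, $b_{24}>86000>2\cdot24^3$, and $b_{k+2}/b_k>16>(k+2)^3/k^3$ for $k\geq24$. Hence for all $k\geq24$ we have $\beta_k>2k^3>2k\,d_a$, again contradicting \eqref{eq:integer}.

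Let $N=2$, so that $2k\,d_a=2k(k-2)$. As $\beta_8=\frac{17}2$ and $\beta_{10}=\frac{155}2$, the number in \eqref{eq:integer} equals $\frac{192}{17}$ for $k=8$ and $\frac{64}{31}$ for $k=10$. For $k\geq12$ we have $|B_k|>b_k\geq b_{12}>\frac14$, and so $\beta_k>\frac14(2^k-1)>2k^2$. In each case this contradicts \eqref{eq:integer}.
\end{proof}

\begin{example}\label{ex:delta}
Let $N=1$. For $a=5,6,7$ the sum \eqref{eq:first} equals $264$, $-\frac{13936}5$ and $24$, whereas $4a/|B_{2a}|$ equals $264$, $\frac{65520}{691}$ and $24$. This agrees with $g_5=g_7=0$, and shows that
\[ g_6=-\frac{17}{150450048000}\sum_{n\geq1}\tau(n)\,q^n. \]
\end{example}

\section{Relations on the primes}\label{sec:primes}

\subsection{Independence of Hecke eigenvalues}
The next proposition follows from the large image theorems of Serre and Ribet by a standard argument (cf.\ \cite{Ri,S,Ra}). A version modulo $\ell$ of this argument was used for prime-detecting forms in \cite{IMOS}. We include a proof of the precise statement we need. Newforms are always normalized and cuspidal.

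\begin{proposition}\label{prop:indep}
Let $f_1,\dots,f_r$ be distinct newforms, each on $\SL_2(\Z)$ or $\Gamma_0(2)$, and let $\Phi\in\overline\Q[x,y_1,\dots,y_r]$ be non-zero. Then the set of primes $p$ with
\[ \Phi(p,f_1[p],\dots,f_r[p])=0 \]
has density zero.
\end{proposition}

\begin{proof}
Let $k_i$ be the (even) weight of $f_i$. We first observe that there are no twists among these forms. Suppose that $\varepsilon$ is a primitive Dirichlet character with $\varepsilon^2=1$ and that
\begin{equation}\label{eq:twist}
f_j[p]=\varepsilon(p)\,p^{(k_j-k_i)/2}f_i[p]\qquad\text{for all but finitely many }p.
\end{equation}
By strong multiplicity one \cite{JS}, the associated unitary automorphic representations satisfy $\pi_j\cong\pi_i\otimes\varepsilon$. At every prime, $\pi_i$ is unramified or an unramified twist of the Steinberg representation. Twisting either by a ramified character gives conductor exponent at least $2$. As the level of $f_j$ is squarefree, $\varepsilon$ is trivial, and hence $i=j$. In particular, no $f_i$ has complex multiplication.

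Fix a prime $\ell$ and an embedding $\overline\Q\subset\overline\Q_\ell$, and let $\chi$ be the $\ell$-adic cyclotomic character. By Deligne \cite{D} there are a finite extension $K/\Q_\ell$ and continuous representations $\rho_i:\Gal(\overline\Q/\Q)\to\GL_2(K)$, unramified outside $2\ell$, such that
\[ \tr\rho_i(\mathrm{Frob}_p)=f_i[p]\quad(p\nmid2\ell),\qquad\det\rho_i=\chi^{k_i-1}. \]
Since $f_i$ has no complex multiplication, the Zariski closure of the image of $\rho_i$ contains $\SL_2$, by Ribet \cite[Section~4]{Ri2}. Let $\Gamma$ be the image of $(\chi,\rho_1,\dots,\rho_r)$. Let $G$ be its Zariski closure, over $\overline\Q_\ell$, in the connected algebraic group
\[ H=\bigl\{(t,h_1,\dots,h_r)\in\GL_1\times\GL_2^r\ \big|\ \det h_i=t^{k_i-1}\text{ for all }i\bigr\}. \]

We claim that $G=H$. The image $\overline G$ of $G$ in $\PGL_2^r$ surjects onto each factor. Suppose it does not surject onto the product of the factors $i\neq j$. As $\PGL_2$ is simple, Goursat's lemma shows that its image there is the graph of an automorphism of the algebraic group $\PGL_2$, and such an automorphism is inner. Thus $\rho_j\cong\rho_i\otimes\psi$ for a continuous character $\psi$. Comparing determinants shows that $\varepsilon=\psi\chi^{(k_i-k_j)/2}$ satisfies $\varepsilon^2=1$. This gives \eqref{eq:twist}, a contradiction. So $\overline G$ surjects onto every pair of factors.

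In particular, for each $j\neq i$ the group $\overline G$ contains elements with arbitrary $i$th component and trivial $j$th component. Taking iterated commutators of such elements, one for each $j\neq i$, and using that $\PGL_2$ is perfect, we see that $\overline G$ contains the $i$th factor. Hence $\overline G=\PGL_2^r$. The commutator subgroup of $G$ is then a closed subgroup of $\SL_2^r$ of full dimension, so it equals $\SL_2^r$. As $\chi$ has infinite image, the claim follows.

The function $\varphi=\Phi(t,\tr h_1,\dots,\tr h_r)$ is not identically zero on $H$, because $t\neq0$ and the traces can be prescribed freely. An open subgroup of $\Gamma$ has finite index, so it is Zariski dense in the connected group $H$, and so are its cosets. Thus $\varphi$ is a locally analytic function on the compact $\ell$-adic Lie group $\Gamma$ which does not vanish identically on any non-empty open set. Its zero set $C\subset\Gamma$ is therefore closed, stable under conjugation and of Haar measure zero (cf.\ \cite[Sections~3--4]{S}). Consequently, there are open normal subgroups $\Gamma'\subset\Gamma$ for which $C\Gamma'$ has arbitrarily small measure. The Chebotarev density theorem for the finite groups $\Gamma/\Gamma'$ finishes the proof.
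\end{proof}

\begin{corollary}\label{cor:indep}
Let $\PP$ be a set of primes of positive upper density. Then the functions $p$ and $F_a[p]$, for $a\in A'$, are algebraically independent on $\PP$.
\end{corollary}

\begin{proof}
We may assume that $2\notin\PP$. The cusp form $g_a$ is a $\overline\Q$-linear combination of series $f(q)$ and $f(q^2)$, with $f$ a newform of weight $2a$ and level dividing $N$. Hence, for suitable constants $\lambda_f$,
\[ g_a[n]=\sum_f\lambda_f\,f[n]\qquad\text{for all odd }n. \]
For $a\in A'$, Theorem~\ref{thm:cusp} gives $\sum_f\lambda_f\neq0$. So $F_a[p]-e_a(p^{2a-1}+1)$ is a non-zero linear form in the $f[p]$ with $f$ of weight $2a$. Different values of $a$ involve disjoint sets of newforms, and the statement follows from Proposition~\ref{prop:indep}.
\end{proof}

\subsection{The classification}
We can now read off all relations.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:odd}]
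Let $\PP$ be a set of primes not dividing $N$, of positive upper density. Let $I\subset\Q[x,X_1,X_2,\dots]$ be the ideal of relations on $\PP$ among the $M_a^{(N)}$. With the polynomials of Proposition~\ref{prop:basis}, put
\[ Y_a:=X_a+\sum_{b<a}c_{a,b}(x)X_b\,, \]
so that $Y_a(n)=F_a[n]$. For $a\in A$ put
\begin{equation}\label{eq:Lambda}
\Lambda_a:=\frac{x^{2a-1}+1}{x+1}\,X_1-\frac1{e_a}\,Y_a\,.
\end{equation}
The fraction in front of $X_1$ is a polynomial, since $2a-1$ is odd. The elements
\begin{equation}\label{eq:newbasis}
X_1,\qquad\Lambda_a\quad(a\in A),\qquad Y_a\quad(a\in A')
\end{equation}
arise from $X_1,X_2,\dots$ by a triangular substitution over $\Q[x]$ with non-zero constants on the diagonal. Hence they form a basis of the module of linear expressions, and they freely generate the polynomial ring over $\Q[x]$.

For $a\in A$ we have $F_a=e_aG_{2a}$. By \eqref{eq:Gcoeff}, the ideal $J$ generated by $X_1-x-1$ and the $\Lambda_a$ is therefore contained in $I$. The quotient by $J$ is the polynomial ring in $x$ and the $Y_a$ with $a\in A'$. By Corollary~\ref{cor:indep} this ring injects into the ring of functions on $\PP$. Hence $I=J$. By triangularity, $x$ and the $X_a$ with $a\in A'$ are also free generators of the quotient. This gives the algebraic independence in Theorem~\ref{thm:main}(ii).

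Now write a linear relation in the basis \eqref{eq:newbasis}, with coefficients $u_a\in\Q[x]$. Reducing modulo $J$, we obtain
\[ (x+1)\,u_1(x)+\sum_{a\in A'}u_a(x)\,Y_a=0. \]
So $u_1=0$ and $u_a=0$ for all $a\in A'$. In other words, the $\Lambda_a$ with $a\in A$ form a basis of the module of linear relations.

Finally, suppose that for each $a\in A$ we are given a linear relation $\Psi_a$ of the shape \eqref{eq:shape}. Comparing the last variable that occurs, we find
\[ \Psi_a\in\Q^\times\Lambda_a+\sum_{b\in A,\ b<a}\Q[x]\,\Lambda_b\,. \]
Hence the $\Psi_a$ form a basis as well, and they may replace the $\Lambda_a$ among the generators of $I$. This applies to the five expressions of \cite{CIO} if $N=1$, and to the two expressions \eqref{eq:KMS} if $N=2$.
\end{proof}

\begin{remark}\label{rem:explicit}
Let $N=1$. The coefficients of the basis \eqref{eq:Lambda} are given explicitly by Proposition~\ref{prop:theta}(ii) and \eqref{eq:defF}. For instance, by Example~\ref{ex:F}, $\Lambda_2$ is the first expression in \eqref{eq:firsttwo}. As functions of $n$, the five basis elements are
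\[ \Lambda_a(n)=\frac{n^k+1}{n+1}\,\sigma_1(n)-\sigma_k(n),\qquad k=2a-1\in\{3,5,7,9,13\}. \]
Primality criteria of this kind go back to Leli\`evre \cite{L}. Each of them is prime-detecting, since
\[ \Lambda_a(n)=\frac12\sum_{de=n}(d+e)\Bigl(\frac{n^k+1}{n+1}-\frac{d^k+e^k}{d+e}\Bigr). \]
Indeed, with $t=\frac12\log(d/e)$ the last fraction equals $n^{(k-1)/2}\cosh(kt)/\cosh(t)$, which is strictly increasing in $|t|$.
\end{remark}

\begin{remark}
By Example~\ref{ex:delta}, the linear expression \eqref{eq:Lambda} formed with $N=1$ and $a=6$ equals a non-zero constant times $\tau(p)$ at every prime $p$. Therefore, extending Theorem~\ref{thm:main} to all infinite sets of primes would imply that $\tau(p)=0$ for only finitely many $p$, a weak form of Lehmer's conjecture.
\end{remark}

\subsection{Higher powers of the multiplicities}
From now on let $N=1$. The generating series of $M_a^{[v]}$ is known to be quasimodular for odd $v$; a proof by the exponential formula is given in \cite{BI}. We go through that argument, because we need the part of top weight.

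\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Write $v+1=k=2h$ and $\phi_j(t)=\sum_{m\geq1}\frac{m^{j-1}}{(j-1)!}t^m$. For $y=\phi_2(t)=t/(1-t)^2$ we have
\[ \Bigl(t\frac{d}{dt}\Bigr)^2y^i=2i(2i+1)\,y^{i+1}+i^2y^i. \]
So $\phi_{2i}$ is a monic polynomial of degree $i$ in $y$ without constant term. Hence $\phi_k^r-\phi_{kr}$ is a linear combination of $\phi_2,\phi_4,\dots,\phi_{kr-2}$. It follows that $\sum_{s\geq1}\phi_k(q^s)^r$ equals $G_{kr}/(kr-1)!$ up to a quasimodular form of lower weight. Now
\begin{align*}
1+\sum_{a,n\geq1}M_a^{[v]}(n)\,q^n\Bigl(-\frac{z^k}{v!}\Bigr)^a&=\prod_{s\geq1}\bigl(1-z^k\phi_k(q^s)\bigr)\\
&=\exp\Bigl(-\sum_{r\geq1}\frac{z^{kr}}r\sum_{s\geq1}\phi_k(q^s)^r\Bigr).
\end{align*}
Therefore $\sum_nM_a^{[v]}(n)q^n$ equals $(-v!)^aP_a$ up to a quasimodular form of weight $<ka$, where
\[ \sum_{a\geq0}P_a\,z^{ka}:=\exp\Bigl(-k\sum_{r\geq1}G_{kr}\,\frac{z^{kr}}{(kr)!}\Bigr). \]
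Since $k\geq4$, the series $P_a$ is a modular form of weight $w:=ka$.

Let $\omega=e^{2\pi i/k}$. From $\log\frac{\sinh(z/2)}{z/2}=\sum_{m\geq1}\frac{B_{2m}z^{2m}}{2m\,(2m)!}$ we obtain
\begin{align*}
S(z):=\sum_{a\geq0}P_a[0]\,z^{ka}&=\prod_{j=0}^{h-1}\frac{\sinh(\omega^jz/2)}{\omega^jz/2}=\prod_{m\geq1}\Bigl(1-\frac{z^k}{(2\pi im)^k}\Bigr),\\
\sum_{a\geq0}P_a[1]\,z^{ka}&=-k\,S(z)\sum_{r\geq1}\frac{z^{kr}}{(kr)!}\,.
\end{align*}
The infinite product shows that $P_a[0]=(-1)^a(2\pi i)^{-w}\zeta(k,\dots,k)$, which is non-zero. Consider the rational numbers
\[ \alpha_0=2^w(w+h)!\,P_a[0],\qquad\alpha_1=2^w(w+h)!\,P_a[1]. \]
Expanding the finite product, we see that $\alpha_0$ is the sum of the multinomial coefficients $\binom{w+h}{n_1,\dots,n_h}$ with all $n_i$ odd, each multiplied by a root of unity. Likewise, $\alpha_1$ is a $\Z[\omega]$-linear combination of multinomial coefficients $\binom{w+h}{kr,n_1,\dots,n_h}$. Hence both are integers, and $0<|\alpha_0|\leq h^{w+h}$.

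Let $g=P_a+\frac{2w}{B_w}P_a[0]\,G_w$ be the cuspidal part of $P_a$. If $g[1]=0$, then $\alpha_1=-2w\,\alpha_0/B_w$ is a non-zero integer, and so
\[ \frac{2\,w!}{(2\pi)^w}<|B_w|\leq2w\,h^{w+h}. \]
This fails for all $a$ beyond a constant $a_0(v)$.

Suppose now that $\sum_{b\leq a}u_b(p)M_b^{[v]}(p)=0$ on a set of primes of positive upper density, where $u_b\in\Q[x]$, $u_a\neq0$ and $a>a_0(v)$. Every quasimodular form is a linear combination of iterated derivatives of modular forms and of $E_2$ \cite[Proposition~20]{Z}. So the relation expresses $u_a(p)\,g[p]$ as a polynomial in $p$ and the $p$th coefficients of newforms of weight $<w$. As $g[p]$ is a non-zero linear form in the $p$th coefficients of the newforms of weight $w$, this contradicts Proposition~\ref{prop:indep}. Hence the linear relations form a submodule of $\bigoplus_{a\leq a_0(v)}\Q[x]X_a$, and such a submodule is finitely generated.
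\end{proof}

\end{document}
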